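\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[lemma]
\newtheorem{question}{Question}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\hd}{\hat{d}}
\newcommand{\hgt}{\operatorname{ht}}

\newcommand{\ThmOne}{For every integer $k\ge 2$ there is an algorithm that, given an undirected graph with non-negative real edge weights and a set $I$ of $n$ vertex pairs, runs in $\Ot(mn^{1/k}+n^{1+2/k})$ expected time and returns estimates satisfying $d(u,v)\le \hd(u,v)\le k\cdot d(u,v)$ for all $(u,v)\in I$.}
\newcommand{\ThmTwo}{For every integer $k\ge 2$ there is an algorithm that, given an undirected graph with non-negative real edge weights and a set $I$ of $t$ vertex pairs, runs in $\Ot((m+t)n^{1/k})$ expected time and returns estimates satisfying
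\[ d(u,v)\le \hd(u,v)\le \bigl((8-4\sqrt3)k+4.2\sqrt{k}+9\bigr)\cdot d(u,v) \]
for all $(u,v)\in I$. Here $8-4\sqrt3<1.072$.}

\title{A $k$-Approximation for $n$-Pairs Shortest Paths in Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $n$-Pairs Shortest Paths problem we are given an undirected graph with $n$ vertices and $m$ edges, and we must estimate the distances of $n$ given vertex pairs. For weighted graphs, Kadria, Roditty, and Vassilevska Williams [ESA'26] obtained a $1.622k$-approximation in $\Ot(mn^{1/k}+n^{1+2/k})$ time. Chechik, Lifshitz, Kadria, and Roditty [arXiv, November 2026] then obtained a $(1.2k+7)$-approximation in $\Ot(mn^{1/k})$ time. Both papers ask whether the first of these running times suffices for a $k$-approximation. For general $k$ this was known only in unweighted graphs, and only with an additive error of $k-1$.

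We show that it does: there is a $k$-approximation for \emph{weighted} graphs, with no additive error, that runs in $\Ot(mn^{1/k}+n^{1+2/k})$ time for every $k\ge2$. We also lower the leading coefficient for running time $\Ot(mn^{1/k})$, by giving a $(1.072k+O(\sqrt k))$-approximation for weighted graphs of any density.

The first result is a new analysis of the heavy-edge algorithm, in which fast growth of the pivot distances at some levels is charged to slow growth at others. The second uses a new algorithm, in which an edge may divide its budget of $n^{1/k}$ table entries between its two sides in any proportion.
\end{abstract}

\section{Introduction}

Consider an undirected graph $G=(V,E)$ on $n$ vertices and $m$ edges, with distance function $d$. The input to the $t$-Pairs Shortest Paths problem ($t$-PSP) consists of $G$ and a set $I$ of $t$ vertex pairs, and the output is an estimate $\hd(u,v)$ for each $(u,v)\in I$. The estimates form an $(\alpha,\beta)$-approximation if $d(u,v)\le\hd(u,v)\le\alpha\, d(u,v)+\beta$ for all pairs. When $\beta=0$ we speak of an $\alpha$-approximation, or of stretch $\alpha$. The problem goes back to Cohen~\cite{Coh98} and to Aingworth, Chekuri, Indyk, and Motwani~\cite{ACIM99}. Its baseline solution is the approximate distance oracle (ADO) of Thorup and Zwick~\cite{TZ05}, which gives stretch $2k-1$ in $\Ot(mn^{1/k}+t)$ time.\footnote{$\Ot$ hides factors polylogarithmic in $n$. We may assume $k=O(\log n)$, as a larger $k$ does not reduce any of the running times.}

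Dalirrooyfard, Jin, Vassilevska Williams, and Wein~\cite{DJVW22} singled out the case $t=n$, called $n$-PSP. In $\Ot(mn^{1/k})$ time they obtained a $(2k-2,1)$-approximation for unweighted graphs. Chechik, Hoch, and Lifshitz~\cite{CHL25} reached stretch $2k-3$ for weighted graphs in the same time. They also showed that in unweighted graphs an extra $\Ot(n^{1+2/k})$ time brings the leading coefficient down from $2$ to $4/3$. Kadria, Roditty, and Vassilevska Williams~\cite{KRV26} were the first to lower the coefficient in weighted graphs. Their \emph{heavy-edge} technique gives stretch $1.622k$ in $\Ot(mn^{1/k}+n^{1+2/k})$ time.

The best bounds to date are those of Chechik, Lifshitz, Kadria, and Roditty~\cite{CLKR26}. They obtain stretch $1.2k+7$ for weighted graphs in $\Ot(mn^{1/k})$ time, and a $(k,k-1)$-approximation for unweighted graphs in $\Ot(mn^{1/k}+n^{1+2/k})$ time. The latter result addresses the following question.

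\begin{question}[\cite{KRV26,CLKR26}]\label{Q}
Can $n$-PSP be solved with stretch $k$ in $\Ot(mn^{1/k}+n^{1+2/k})$ time, for every $k$?
\end{question}

Stretch $k$ without additive error was known for $k\le5$ in unweighted graphs~\cite{KRV26} and for $k\le 3$ in weighted graphs~\cite{CHL25}. Our main result settles Question~\ref{Q} for all $k$ and for arbitrary weights.

\begin{theorem}\label{T1}\ThmOne\end{theorem}

Theorem~\ref{T1} replaces the factor $1.622k$ of~\cite{KRV26} by $k$ at no cost in running time. It is new for unweighted graphs as well, where it removes the additive error of~\cite{CLKR26}. For $m=\Omega(n^{1+1/k})$ the running time is $\Ot(mn^{1/k})$. On such graphs the theorem therefore supersedes the bound $1.2k+7$, and it answers the question of~\cite{DJVW22} (see also~\cite{CLKR26}) of whether stretch $k$ is possible in $\Ot(mn^{1/k})$ time.

\paragraph{Running time $\Ot(mn^{1/k})$.}
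On sparser graphs the term $n^{1+2/k}$ dominates, and the algorithm of~\cite{CLKR26} is faster than that of Theorem~\ref{T1}. Our second result improves the leading coefficient in this regime too.

\begin{theorem}\label{T2}\ThmTwo\end{theorem}

Because of the $\sqrt k$ term, this improvement concerns large $k$: the bound is below $1.2k+7$ for all $k\ge1200$. We do not obtain stretch $k$ in $\Ot(mn^{1/k})$ time when $m\ll n^{1+1/k}$, and that case remains open. Table~\ref{tab} lists the old and new bounds.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Time & Estimate & Reference & Graphs\\
\hline\hline
$\Ot(mn^{1/k}+n^{1+2/k})$ & $\lceil 4k/3-5/3\rceil\, d$ & \cite{KRV26} & unweighted\\
$\Ot(mn^{1/k}+n^{1+2/k})$ & $kd+k-1$ & \cite{CLKR26} & unweighted\\
$\Ot(mn^{1/k}+n^{1+2/k})$ & $1.622k\, d$ & \cite{KRV26} & weighted\\
$\Ot(mn^{1/k}+n^{1+2/k})$ & $kd$ & Theorem~\ref{T1} & weighted\\
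\hline\hline
$\Ot(mn^{1/k})$ & $(2k-1)d$ & \cite{TZ05} & weighted\\
$\Ot(mn^{1/k})$ & $(2k-3)d$ & \cite{CHL25} & weighted\\
$\Ot(mn^{1/k})$ & $(1.2k+7)d$ & \cite{CLKR26} & weighted\\
$\Ot(mn^{1/k})$ & $(1.072k+O(\sqrt k))d$ & Theorem~\ref{T2} & weighted\\
\hline
\end{tabular}
\caption{Algorithms for $n$-PSP in undirected graphs, with $d=d(u,v)$.}\label{tab}
\end{table}

\subsection{Related problems}

\paragraph{ADOs with non-constant query time.}
Neither of our algorithms looks at $I$ while it builds its tables, so both are distance oracles.

\begin{corollary}\label{C}
Weighted undirected graphs have ADOs with $\Ot(mn^{1/k})$ space and expected construction time that achieve stretch $k$ with $\Ot(n^{2/k})$ query time, or stretch $1.072k+O(\sqrt k)$ with $\Ot(n^{1/k})$ query time.
\end{corollary}

The second oracle uses the same space, construction time and query time as the $(1.2k+7)$-stretch oracle of~\cite{CLKR26}.

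\paragraph{Hopsets.}
Weighted graphs are known to have hopsets of stretch $k$, with four hops and $\Ot(mn^{1/k})$ edges or with five hops and $\Ot(n^{1+1/k})$ edges~\cite{CLKR26}. A hopset guarantees that a good walk with few hops exists. For $n$-PSP the walk must also be found within the time bound, and Theorem~\ref{T1} shows that this can be done with the same stretch.

\paragraph{Paper organization.}
Section~\ref{S-pre} fixes notation and Section~\ref{S-over} explains the ideas. Sections~\ref{S-k} and~\ref{S-fast} prove Theorems~\ref{T1} and~\ref{T2}, and can be read independently of each other.

\section{Preliminaries}\label{S-pre}

We write $\ell(a,b)$ for the weight of an edge and assume that $G$ is connected. After contracting the edges of weight zero and keeping the lightest of any parallel edges, we may assume that $G$ is simple and all weights are positive. Let $\vec E$ consist of both orientations of every edge, together with a loop $(a,a)$ of weight $0$ at every vertex. Thus $|\vec E|=O(m)$.

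Both algorithms keep a dictionary $H$ indexed by \emph{unordered} pairs of vertices, not necessarily distinct. A missing entry has value $\infty$. Randomness affects only the running times; the stretch bounds always hold.

\paragraph{Pivots and bunches.}
Given sets $V=A_0\supseteq A_1\supseteq\dots\supseteq A_{k-1}\ne\emptyset$ and $A_k=\emptyset$, let $h_i(x)=d(x,A_i)$, so that $h_k(x)=\infty$. For $0\le i<k$ the \emph{pivot} $p_i(x)$ is a vertex of $A_i$ nearest to $x$. The \emph{bunch} of $x$ is
\[ B(x)=\bigcup_{i=0}^{k-1}\{w\in A_i : d(x,w)<h_{i+1}(x)\}. \]
Note that $A_{k-1}\subseteq B(x)$. Since weights are positive, we also have $p_0(x)=x\in B(x)$.

\begin{lemma}[\cite{TZ05}]\label{L-TZ}
In $\Ot(mn^{1/k})$ expected time one can find such sets with $|B(x)|=\Ot(n^{1/k})$ for all $x\in V$, and compute the pivots and the bunch of every vertex $x$ along with their distances from $x$.
\end{lemma}

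\paragraph{Points of a shortest path.}
To analyze a pair $u\ne v$, we fix a shortest path $P$ from $u$ to $v$ and scale the weights so that $d(u,v)=1$. We identify each vertex of $P$ with its distance from $u$, so $u=0$ and $v=1$. Every real $z\in[0,1]$ is called a \emph{point}. Points appear only in the analysis.

The point $z$ \emph{lies on} an edge $(a,b)$ of $P$, written with $a<b$, if $a\le z\le b$. For a vertex $w\in V$ we then put
\[ d(z,w)=\min_{e\in\{a,b\}}\bigl(|z-e|+d(e,w)\bigr), \]
and we call an endpoint $e$ attaining the minimum an \emph{exit} of $z$ toward $w$. This agrees with the graph distance when $z$ is a vertex. Hence $z\mapsto d(z,w)$ is $1$-Lipschitz on $[0,1]$, and so is $h_i(z)=\min_{w\in A_i}d(z,w)$ for $i<k$. In particular, $h_0(z)$ is the distance from $z$ to the nearest vertex of $P$.

\begin{lemma}\label{L-exit}
Let $e$ be an exit of $z$ toward $w$.
\begin{enumerate}
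\item[(i)] $d(e,w)\le d(z,w)-h_0(z)$.
\item[(ii)] Every vertex $w'$ with $d(e,w')\le d(e,w)$ satisfies $d(z,w')\le d(z,w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $d(z,w)=|z-e|+d(e,w)$. Part (i) follows from $|z-e|\ge h_0(z)$, and part (ii) from $d(z,w')\le|z-e|+d(e,w')$.
\end{proof}

\section{Technical Overview}\label{S-over}

As in~\cite{CHL25,KRV26}, each of our estimates is the length of a walk
\[ u\rightsquigarrow c\rightsquigarrow z\rightsquigarrow c'\rightsquigarrow v . \]
Here $z$ is a point of $P$, the edge containing $z$ has recorded the middle part in $H(c,c')$, and the query finds the pair $c,c'$ by enumeration. If $c$ and $c'$ are at distances $r$ and $r'$ from $P$, on the appropriate sides of $z$, the walk has length at most $1+2r+2r'$. Controlling the growth of the pivot distances at every level, and mixing different levels, is also the theme of~\cite{CLKR26}. We do not use the lemmas of that paper.

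\paragraph{Stretch $k$.}
We need $r+r'\le(k-1)/2$, so pivot distances should grow by $1/2$ per level on average. The difficulty in a weighted graph is that the points we want may lie inside edges. An edge can afford to record pairs made of a pivot and a bunch vertex, but not all pairs of bunch vertices. So one of $c,c'$ has to be a pivot of an endpoint of the edge.

If $h_{i+1}(u)-h_i(u)\ge 2s$, then $B(u)$ contains the level-$i$ pivot of every vertex at distance less than $s$ from $u$. This is the argument used in compact routing~\cite{TZ01}. In that case the point $s$ can play the role of $z$, and we call it an \emph{anchor}. We would like to have anchors at $1/4$ and $3/4$. The pivot of one quarter point then either completes a walk through the other, or proves that at one of the two the next pivot distance is larger by at most $1/2$.

If the available anchor falls short of its quarter point by $\delta$, the increase may be $1/2+2\delta$. But an anchor falls short only because the pivot distances at that end of $P$ grew by at most $1/2-2\delta$. The losses come from both ends, whereas we can collect the savings of only one end. This is enough, because a loss moves us to the opposite quarter point, so each end causes a loss in at most every second step. We start from the end with the larger savings, and they pay for all the losses.

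\paragraph{Query time $\Ot(n^{1/k})$.}
Now the query, too, can inspect only $\Ot(n^{1/k})$ pairs. We refine the hierarchy so that, for every $\theta\in[0,1]$, an edge can combine about $n^{\theta/k}$ candidates for $c$ with about $n^{(1-\theta)/k}$ candidates for $c'$. In the analysis we index pivots by a growth rate $\lambda$ instead of a level. A larger rate gives nearer pivots that are more expensive to find. The logarithm of this expense is bounded by a function that is additive along $P$.

This reduces the analysis to a statement about two additive functions on $[0,1]$. We prove that any two rates with sum at most $2+\sqrt3$ lead to a walk that the algorithm finds. Averaging over such pairs of rates gives the coefficient $4/(2+\sqrt3)=8-4\sqrt3$.

\section{A $k$-approximation in $\Ot(mn^{1/k}+n^{1+2/k})$ time}\label{S-k}

\noindent\textbf{Reminder of Theorem~\ref{T1}.} \textit{\ThmOne}
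\medskip

We use the heavy-edge algorithm of~\cite{KRV26}, given here as Algorithm~\ref{A1}. Each edge joins the pivots of one endpoint to the bunch of the other, and a query tries all pairs in $B(u)\times B(v)$. The original algorithm also records all pairs in $B(a)\times B(a)$ for every vertex $a$. We need only the pairs that contain a pivot of $a$, and the loops in $\vec E$ provide these.

\begin{algorithm}[ht]
\caption{Stretch $k$}\label{A1}
Compute pivots and bunches by Lemma~\ref{L-TZ}, and let $H$ be empty\;
\For{$(a,b)\in\vec E$, $0\le i<k$, and $w\in B(b)$}{
 $H(p_i(a),w)\gets\min\{H(p_i(a),w),\ h_i(a)+\ell(a,b)+d(b,w)\}$\;}
\For{$(u,v)\in I$}{
 $\hd(u,v)\gets\min\{d(u,c)+H(c,w)+d(w,v) : c\in B(u),\ w\in B(v)\}$\;}
\end{algorithm}

Every finite value $H(c,w)$ is the length of a walk between $c$ and $w$, so $\hd(u,v)\ge d(u,v)$. The loop at $w$ gives $H(w,w)=0$, and in particular $\hd(u,u)=0$. From now on we fix $u\ne v$ and use the conventions of Section~\ref{S-pre}. The algorithm is symmetric in $u$ and $v$, so each statement below has a mirror image under $z\mapsto1-z$.

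Call a point $x$ a \emph{$u$-anchor of cost $\gamma$} if it lies on an edge $(a,b)$ of $P$ such that $p_i(a)\in B(u)$ and $h_i(a)\le\gamma$ for some $i$. The mirror notion is a $v$-anchor. The first lemma says that an anchor either yields a good estimate or limits the next pivot distance.

\begin{lemma}\label{L-link}
Let $x$ be a $u$-anchor of cost $\gamma$, let $y\ge x$ be a point, and let $0\le j\le k-2$. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $\hd(u,v)\le1+2\gamma+2(h_j(y)-h_0(y))$;
\item[(b)] $h_{j+1}(x)\le h_j(y)+(y-x)$;
\item[(c)] $h_{j+1}(v)\le h_j(y)+(1-y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(a,b)$ and $i$ witness that $x$ is an anchor, and choose $w\in A_j$ with $d(y,w)=h_j(y)$. Suppose that (b) and (c) fail. Then $d(x,w)<h_{j+1}(x)$ and $d(v,w)<h_{j+1}(v)$. The second inequality gives $w\in B(v)$.

Let $e\in\{a,b\}$ be an exit of $x$ toward $w$, taking $e=a$ if both endpoints are exits. By Lemma~\ref{L-exit}(ii), the first inequality gives $d(e,w)<h_{j+1}(e)$, so $w\in B(e)$. The element $(a,e)$ of $\vec E$ therefore updates $H(p_i(a),w)$, and the query inspects this entry. Using $d(u,p_i(a))\le a+\gamma$, we get
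\begin{equation}\label{e-link}
\hd(u,v)\le(a+\gamma)+\bigl(\gamma+(e-a)+d(e,w)\bigr)+d(w,v)=2\gamma+e+d(e,w)+d(w,v).
\end{equation}

Next let $e'$ be an exit of $y$ toward $w$, taken on the edge $(a,b)$ if $y\le b$. We claim that $e'\ge e$. This is clear unless $e'=a$. In that case $x\le y\le b$, and
\[ x-a+d(a,w)\le y-a+d(a,w)\le b-y+d(b,w)\le b-x+d(b,w), \]
so $a$ is an exit of $x$ and $e=a$.

Hence $d(e,w)\le e'-e+d(e',w)$ and $d(w,v)\le d(e',w)+1-e'$. Substituting in~\eqref{e-link} gives $\hd(u,v)\le1+2\gamma+2d(e',w)$, and (a) follows from Lemma~\ref{L-exit}(i).
\end{proof}

We now locate the anchors. Put $N=k-1$ and
\[ \Delta_0=h_1(u),\qquad \Delta_i=\tfrac12\bigl(h_{i+1}(u)-h_i(u)\bigr)\quad(1\le i\le N). \]
Then $\Delta_N=\infty$ and
\begin{equation}\label{e-tele}
h_i(u)=\Delta_0+2\sum_{r=1}^{i-1}\Delta_r\qquad(1\le i\le N).
\end{equation}
For $0\le l\le N$ define the \emph{reach} $s_l$ and the \emph{deficit} $\delta_l$ of $u$ by
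\[ s_l=\min\Bigl\{\tfrac14,\ \max_{0\le i\le l}\Delta_i\Bigr\},\qquad \delta_l=\tfrac14-s_l . \]
Thus $\delta_0\ge\delta_1\ge\dots\ge\delta_N=0$. Define $s'_l$ and $\delta'_l$ in the same way from the pivot distances of $v$.

\begin{lemma}\label{L-anchor}
For $0\le l\le N$, the point $s_l$ is a $u$-anchor of cost $l/2$, and the point $1-s'_l$ is a $v$-anchor of cost $l/2$.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $s_l$. If $s_l=0$, use the first edge of $P$ and the pivot $p_0(u)=u$. Otherwise let $(a,b)$ be the edge of $P$ with $a<s_l\le b$, and let $i\le l$ be the smallest index with $\Delta_i\ge s_l$.

If $i=0$, then $d(u,a)=a<h_1(u)$. So $p_0(a)=a\in B(u)$, and $h_0(a)=0$. If $i\ge1$, then
\[ d(u,p_i(a))\le a+h_i(a)\le2a+h_i(u)<2\Delta_i+h_i(u)=h_{i+1}(u), \]
so $p_i(a)\in B(u)$. Moreover, $\Delta_r<s_l\le1/4$ for all $r<i$. By~\eqref{e-tele},
\[ h_i(a)\le a+h_i(u)\le\tfrac14+\tfrac{2i-1}4=\tfrac i2\le\tfrac l2. \qedhere \]
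\end{proof}

\begin{lemma}\label{L-k}
$\hd(u,v)\le k\cdot d(u,v)$.
\end{lemma}
\begin{proof}
Recall that $d(u,v)=1$, and suppose for a contradiction that $\hd(u,v)>k=N+1$.

\begin{claim}\label{C-top}
Every point $z$ satisfies $h_N(z)-h_0(z)>N/2$.
\end{claim}
\begin{proof}
Choose $w\in A_N$ with $d(z,w)=h_N(z)$, and let $e$ be an exit of $z$ toward $w$. We have $w\in B(u)\cap B(v)$ and $H(w,w)=0$. By Lemma~\ref{L-exit}(i),
\[ N+1<\hd(u,v)\le d(u,w)+d(w,v)\le1+2d(e,w)\le1+2(h_N(z)-h_0(z)). \qedhere \]
\end{proof}

We will find a point that violates Claim~\ref{C-top}. Define the \emph{savings} of the two ends by
\[ D=\delta_0+2\sum_{l=1}^N\delta_l,\qquad D'=\delta'_0+2\sum_{l=1}^N\delta'_l . \]
Exchanging $u$ and $v$ if necessary, assume $D\ge D'$. Let $Z$ be the set of all points $s_l$ and $1-s'_l$ with $0\le l\le N$. It contains $s_N=1/4$ and $1-s'_N=3/4$.

\begin{claim}\label{C-start}
There are a level $0\le j_0\le N$, a point $q\in\{1/4,3/4\}$ and a number $\rho\ge0$ such that
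\[ h_{j_0}(q)\le j_0/2+\rho-D\qquad\text{and}\qquad h_0(z)\ge\rho\ \text{ for all }z\in Z. \]
\end{claim}
\begin{proof}
If $D=0$, then $D'=0$ too, all deficits vanish, and $Z=\{1/4,3/4\}$. Take $j_0=0$, let $q$ minimize $h_0$ on $Z$, and let $\rho=h_0(q)$.

If $D>0$, then $\delta_0>0$. Take $\rho=0$ and $q=1/4$, and let $j_0\ge1$ be the first index with $\delta_{j_0}=0$. For $r<j_0$ we have $s_r<1/4$, and so $\Delta_r\le s_r=1/4-\delta_r$. For $r\ge j_0$ we have $\delta_r=0$. By~\eqref{e-tele},
\[ h_{j_0}(q)\le\tfrac14+h_{j_0}(u)\le\tfrac14+\tfrac{2j_0-1}4-\delta_0-2\sum_{r=1}^{j_0-1}\delta_r=\tfrac{j_0}2-D. \qedhere \]
\end{proof}

Starting from $q_{j_0}=q$, we build points $q_{j_0},\dots,q_N\in Z$, all of which except possibly the last lie in $\{1/4,3/4\}$. The step from $q_j$ to $q_{j+1}$ has \emph{index} $l=N-j\ge1$. It carries a \emph{loss} $\varepsilon_j\ge 0$ and satisfies
\begin{equation}\label{e-step}
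h_{j+1}(q_{j+1})\le h_j(q_j)+\tfrac12+\varepsilon_j .
\end{equation}
Each step will be of one of three kinds.
\begin{itemize}
\item A \emph{stay} has $q_{j+1}=q_j$ and $\varepsilon_j=0$.
\item A \emph{left move} starts at $q_j=3/4$. If $l\ge2$, it has $q_{j+1}=1/4$ and $\varepsilon_j=2\delta_l$. If $l=1$, it has $q_{j+1}=s_1$ and $\varepsilon_j=\delta_1$.
\item A \emph{right move} starts at $q_j=1/4$. If $l\ge2$, it has $q_{j+1}=3/4$ and $\varepsilon_j=2\delta'_l$. If $l=1$, it has $q_{j+1}=1-s'_1$ and $\varepsilon_j=\delta'_1$.
\end{itemize}

\begin{claim}\label{C-charge}
If $q_{j_0},\dots,q_j$ have been built by such steps, then $h_j(q_j)-h_0(q_j)\le j/2$.
\end{claim}
\begin{proof}
A left move of index $l\ge2$ has loss $2\delta_l\le\delta_l+\delta_{l-1}$, and we charge it to these two deficits. A left move of index $1$ is charged to $\delta_1$. Two consecutive steps cannot both be left moves, so no deficit is charged twice. The left moves therefore lose at most $\sum_{l=1}^N\delta_l\le D/2$ in total. In the same way, the right moves lose at most $D'/2\le D/2$. Summing~\eqref{e-step} and using Claim~\ref{C-start},
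\[ h_j(q_j)\le\Bigl(\tfrac{j_0}2+\rho-D\Bigr)+\tfrac{j-j_0}2+D=\tfrac j2+\rho\le\tfrac j2+h_0(q_j). \qedhere \]
\end{proof}

\begin{claim}\label{C-extend}
If $q_{j_0},\dots,q_j$ have been built and $j<N$, then one of the three kinds of step satisfies~\eqref{e-step}.
\end{claim}
\begin{proof}
Let $l=N-j$ and suppose that $q_j=3/4$. By Lemma~\ref{L-anchor} we may apply Lemma~\ref{L-link} with $x=s_l$, $\gamma=l/2$ and $y=3/4$. By Claim~\ref{C-charge}, outcome (a) would give $\hd(u,v)\le1+l+j=k$, which we have excluded.

In outcome (c) we have $h_{j+1}(3/4)\le h_{j+1}(v)+1/4\le h_j(3/4)+1/2$, so we can stay.

In outcome (b) we have $h_{j+1}(s_l)\le h_j(3/4)+1/2+\delta_l$. For $l=1$ this is~\eqref{e-step} for a left move. For $l\ge2$ we combine it with $h_{j+1}(1/4)\le h_{j+1}(s_l)+\delta_l$, and again obtain~\eqref{e-step} for a left move.

The case $q_j=1/4$ is the mirror image. It uses the $v$-anchor $1-s'_l$ and ends in a stay or a right move.
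\end{proof}

By Claim~\ref{C-extend} the sequence reaches $q_N$. Claim~\ref{C-charge} gives $h_N(q_N)-h_0(q_N)\le N/2$, contradicting Claim~\ref{C-top}.
\end{proof}

It remains to account for the time.

\begin{lemma}\label{L-time1}
Algorithm~\ref{A1} builds its tables in $\Ot(mn^{1/k})$ expected time and space, and then spends $\Ot(n^{2/k})$ time per pair.
\end{lemma}
\begin{proof}
Line 1 is covered by Lemma~\ref{L-TZ}. Each of the $O(m)$ elements $(a,b)$ of $\vec E$ causes $k|B(b)|=\Ot(n^{1/k})$ updates of $H$. A pair $(u,v)$ causes $|B(u)||B(v)|=\Ot(n^{2/k})$ lookups.
\end{proof}

Lemmas~\ref{L-k} and~\ref{L-time1} prove Theorem~\ref{T1} and the first half of Corollary~\ref{C}.

\section{A $(1.072k+O(\sqrt k))$-approximation in $\Ot(mn^{1/k})$ time}\label{S-fast}

\noindent\textbf{Reminder of Theorem~\ref{T2}.} {\itshape\ThmTwo\par}
\medskip

We replace the $k$ levels by logarithmically many. Let $J=\lfloor\log_2n\rfloor$ and $g=\lceil(\log_2n)/k\rceil$, so that $2^g\le2n^{1/k}$ and $J\le kg$. Let $S_0=V$. For $1\le i\le J$, form $S_i$ by keeping each vertex of $S_{i-1}$ independently with probability $1/2$, and let $S_i=\emptyset$ for $i>J$. The \emph{height} $\hgt(c)$ of a vertex $c$ is the largest $i$ with $c\in S_i$.

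For a vertex or a point $x$, the \emph{price} of a vertex $c$ at $x$ is the non-negative integer
\[ \pi(x,c)=\max\{\hgt(c') : d(x,c')\le d(x,c)\}-\hgt(c). \]
Equivalently, for every integer $\sigma\ge0$,
\begin{equation}\label{e-price}
\pi(x,c)\le\sigma\iff d(x,c)<d(x,S_{\hgt(c)+\sigma+1}).
\end{equation}
The \emph{label} of a vertex $x$ is $L(x)=\{c:\pi(x,c)\le g\}$. Labels are a finer version of bunches, and are close relatives of Cohen's all-distances sketches~\cite{Coh97,Coh14}.

In Algorithm~\ref{A2}, edges and queries follow the same rule: each considers all pairs of vertices whose prices at its two ends add up to at most $g$.

\begin{algorithm}[ht]
\caption{Stretch $1.072k+O(\sqrt k)$}\label{A2}
Compute every label $L(x)$, with distances and prices, and let $H$ be empty\;
\For{$(a,b)\in\vec E$ and $c\in L(a)$, $c'\in L(b)$ with $\pi(a,c)+\pi(b,c')\le g$}{
 $H(c,c')\gets\min\{H(c,c'),\ d(c,a)+\ell(a,b)+d(b,c')\}$\;}
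\For{$(u,v)\in I$}{
 $\hd(u,v)\gets\min\{d(u,c)+H(c,c')+d(c',v) : \pi(u,c)+\pi(v,c')\le g\}$\;}
\end{algorithm}

As before, every finite estimate is the length of a walk, so $\hd(u,v)\ge d(u,v)$. Also $\hd(u,u)=0$, because $\pi(u,u)=0$. Fix $u\ne v$, with the conventions of Section~\ref{S-pre}. For a real $\lambda\ge0$ and a point $x$, let
\[ f_\lambda(x)=\max_{c\in V}\Bigl(\frac{\hgt(c)}g-\lambda\, d(x,c)\Bigr), \]
and call any maximizer a \emph{$\lambda$-pivot} of $x$. This is the rule by which centers are chosen in the exponential-shift clustering of Miller, Peng, and Xu~\cite{MPX13}. We use it only in the analysis. For points $z$ and $x$ define
\[ \chi_\lambda(z,x)=\lambda|z-x|+f_\lambda(z)-f_\lambda(x). \]

\begin{lemma}\label{L-price}
If $c$ is a $\lambda$-pivot of $x$, then $\pi(z,c)\le g\cdot\chi_\lambda(z,x)$ for every point $z$.
\end{lemma}
\begin{proof}
If $d(z,c')\le d(z,c)$, then
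\[ \frac{\hgt(c')}g\le f_\lambda(z)+\lambda\, d(z,c')\le f_\lambda(z)+\lambda|z-x|+\lambda\, d(x,c)=\chi_\lambda(z,x)+\frac{\hgt(c)}g. \qedhere \]
\end{proof}

Call a continuous function $\chi:[0,1]^2\to[0,\infty)$ a \emph{cost of rate $\lambda$} if
\[ \chi(x,y)+\chi(y,x)=2\lambda|x-y| \]
for all $x,y$, and $\chi(x,z)=\chi(x,y)+\chi(y,z)$ whenever $y$ lies between $x$ and $z$. Such a function satisfies $\chi(x,x)=0$ and $\chi(x,y)\le2\lambda|x-y|$, and it cannot decrease when the interval from $x$ to $y$ is extended at either end. Since $f_\lambda$ is $\lambda$-Lipschitz, $\chi_\lambda$ is a cost of rate $\lambda$.

The next lemma is the core of the analysis, and it does not involve the graph. Put $\Lambda=2+\sqrt3$.

\begin{lemma}\label{L-split}
Let $\varphi$ and $\psi$ be costs of rates $\alpha$ and $\beta$, where $\alpha\ge\beta>0$ and $\alpha+\beta\le\Lambda$. Then there are points $x\le z\le y$ and a pair $(\chi,\chi')\in\{(\varphi,\varphi),(\varphi,\psi),(\psi,\varphi)\}$ such that
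\[ \chi(0,x)+\chi'(1,y)\le1\qquad\text{and}\qquad\chi(z,x)+\chi'(z,y)\le1. \]
\end{lemma}
\begin{proof}
Suppose not. By considering the triples $(x,z,1)$ and $(0,z,y)$, we see that each of the three pairs $(\chi,\chi')$ satisfies
\begin{align}
\chi(0,x)\le1\text{ and }z\ge x&\implies\chi(z,x)+\chi'(z,1)>1,\tag{L}\label{L}\\
\chi(1,y)\le1\text{ and }z\le y&\implies\chi(z,y)+\chi'(z,0)>1.\tag{R}\label{R}
\end{align}
Take $\chi=\varphi$, with $x=z=0$ in~\eqref{L} and $y=z=1$ in~\eqref{R}. This shows that $\varphi(0,1)$, $\psi(0,1)$, $\varphi(1,0)$ and $\psi(1,0)$ all exceed $1$. By continuity there are points $a,a',b,b'$ with
\[ \varphi(0,a)=\varphi(1,a')=\psi(0,b)=\psi(1,b')=1. \]
In particular,
\begin{equation}\label{e-back}
\varphi(a,0)=2\alpha a-1,\qquad\varphi(a',1)=2\alpha(1-a')-1.
\end{equation}
From~\eqref{L} with $z=1$ we get $\varphi(1,a)>1$ and $\psi(1,b)>1$. Hence $a<a'$ and $b<b'$. From~\eqref{L} with $x=z=a$ and~\eqref{R} with $y=z=a'$, both with $\chi=\varphi$, we get
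\begin{equation}\label{e-rest}
\varphi(a,1)>1,\qquad\psi(a,1)>1,\qquad\psi(a',0)>1.
\end{equation}
We distinguish two cases, according to whether $[b,b']$ is contained in $[a,a']$.

\begin{claim}\label{C-in}
It is impossible that $a\le b$ and $b'\le a'$.
\end{claim}
\begin{proof}
Suppose that $a\le b<b'\le a'$, and let $T=a'-a$. Use the pair $(\psi,\varphi)$ in~\eqref{L} with $(x,z)=(b,a')$, and in~\eqref{R} with $(y,z)=(b',a)$. This gives
\[ \psi(a',b)+\varphi(a',1)>1,\qquad\psi(a,b')+\varphi(a,0)>1. \]
The two $\psi$-terms sum to at most $\psi(a',a)+\psi(a,a')=2\beta T$. By~\eqref{e-back}, the two $\varphi$-terms sum to $2\alpha(1-T)-2$. Therefore
\begin{equation}\label{e-Tup}
(\alpha-\beta)T<\alpha-2.
\end{equation}
On the other hand, additivity and~\eqref{e-rest} give
\begin{align*}
\psi(a,b)&=\psi(0,b)+\psi(a,1)-\psi(0,1)>2-\psi(0,1),\\
\psi(a',b')&=\psi(1,b')+\psi(a',0)-\psi(1,0)>2-\psi(1,0).
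\end{align*}
The left sides sum to at most $2\beta(b-a)+2\beta(a'-b')\le2\beta T$, and the right sides sum to $4-2\beta$. So $\beta T>2-\beta$.

Combining this with~\eqref{e-Tup} and $\alpha\ge\beta$ yields $(\alpha-\beta)(2-\beta)<\beta(\alpha-2)$, that is, $\beta^2<2\alpha(\beta-1)$. Thus $\tau=\beta-1$ is positive, and
\[ \alpha+\beta>\frac{(1+\tau)^2}{2\tau}+1+\tau=2+\frac1{2\tau}+\frac{3\tau}2\ge2+\sqrt3, \]
contrary to $\alpha+\beta\le\Lambda$.
\end{proof}

\begin{claim}\label{C-out}
It is impossible that $b<a$ or $a'<b'$.
\end{claim}
\begin{proof}
The two possibilities are mirror images, so suppose that $b<a$. Then $\psi(0,a)\ge1$, and~\eqref{e-rest} gives $\psi(0,1)>2$. If we also had $a'<b'$, then in the same way $\psi(1,0)>2$, and hence $\beta>2$. But $\beta\le\Lambda/2<2$, so $b'\le a'$.

We next show that
\begin{equation}\label{e-mid}
\psi(a,a')+\varphi(a,0)>1,
\end{equation}
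using~\eqref{R} with the pair $(\psi,\varphi)$ and $y=b'$. If $a\le b'$, take $z=a$ and note that $\psi(a,b')\le\psi(a,a')$. If $b'<a$, take $z=b'$ to get $\varphi(a,0)\ge\varphi(b',0)>1$.

We have $2\beta a'=\psi(0,a)+\psi(a,a')+\psi(a',0)>2+\psi(a,a')$ by~\eqref{e-rest}. Together with~\eqref{e-mid}, this gives
\begin{equation}\label{e-two}
\beta a'>1\qquad\text{and}\qquad\varphi(a,0)>3-2\beta a'.
\end{equation}
Finally, use~\eqref{L} with the pair $(\varphi,\varphi)$ and $(x,z)=(a,a')$. By~\eqref{e-back} it gives $\varphi(a',a)>2-2\alpha(1-a')$. Adding up $\varphi$ along the tour $0\to a\to1\to a'\to a\to0$, we obtain
\begin{align*}
2\alpha&=\varphi(0,a)+\varphi(a,1)+\varphi(1,a')+\varphi(a',a)+\varphi(a,0)\\
&>3+\bigl(2-2\alpha(1-a')\bigr)+(3-2\beta a')=8-2\alpha+2(\alpha-\beta)a'.
\end{align*}
Since $a'>1/\beta$ and $\alpha\ge\beta$, it follows that $2\beta(\alpha-2)>\alpha-\beta$, that is, $\alpha(2\beta-1)>3\beta$. Thus $\tau=2\beta-1$ is positive, and
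\[ \alpha+\beta>\frac{3(1+\tau)}{2\tau}+\frac{1+\tau}2=2+\frac3{2\tau}+\frac\tau2\ge2+\sqrt3, \]
again contrary to $\alpha+\beta\le\Lambda$.
\end{proof}

Claims~\ref{C-in} and~\ref{C-out} leave no possibility, which proves the lemma.
\end{proof}

We now return to the graph. Let $R(\lambda)$ be the supremum of $d(x,c)$ over all points $x$ and all $\lambda$-pivots $c$ of $x$.

\begin{lemma}\label{L-rates}
If $\alpha,\beta>0$ and $\alpha+\beta\le\Lambda$, then $\hd(u,v)\le1+2R(\alpha)+2R(\beta)$.
\end{lemma}
\begin{proof}
Assume $\alpha\ge\beta$. If $c_\alpha$ is an $\alpha$-pivot and $c_\beta$ is a $\beta$-pivot of the same point $x$, then adding the two inequalities that express their optimality gives $(\alpha-\beta)(d(x,c_\beta)-d(x,c_\alpha))\ge0$. Hence $R(\alpha)\le R(\beta)$.

Apply Lemma~\ref{L-split} to $\varphi=\chi_\alpha$ and $\psi=\chi_\beta$. It returns points $x\le z\le y$ and a pair $(\chi_\lambda,\chi_{\lambda'})$ with $(\lambda,\lambda')\in\{(\alpha,\alpha),(\alpha,\beta),(\beta,\alpha)\}$. Let $c$ be a $\lambda$-pivot of $x$, and let $c'$ be a $\lambda'$-pivot of $y$. In all three cases $d(x,c)+d(y,c')\le R(\alpha)+R(\beta)$. By Lemma~\ref{L-price},
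\[ \pi(u,c)+\pi(v,c')\le g\qquad\text{and}\qquad\pi(z,c)+\pi(z,c')\le g. \]
The first inequality says that the query inspects $H(c,c')$.

Fix an edge of $P$ on which $z$ lies, and let $e$ and $e'$ be exits of $z$ on this edge toward $c$ and $c'$, respectively. Lemma~\ref{L-exit}(ii) gives $\pi(e,c)\le\pi(z,c)$ and $\pi(e',c')\le\pi(z,c')$. So the element $(e,e')$ of $\vec E$, which may be a loop, updates $H(c,c')$, and
\[ H(c,c')\le d(c,e)+|e-e'|+d(e',c')\le d(z,c)+d(z,c'). \]
As $x\le z\le y$, we conclude that
\[ \hd(u,v)\le d(u,c)+d(z,c)+d(z,c')+d(v,c')\le1+2d(x,c)+2d(y,c'). \qedhere \]
\end{proof}

\begin{lemma}\label{L-stretch2}
$\hd(u,v)\le\bigl((8-4\sqrt3)k+4.2\sqrt k+9\bigr)\cdot d(u,v)$.
\end{lemma}
\begin{proof}
Let $F(\lambda)=f_\lambda(u)$. We have $F(\lambda)\ge0$, by taking $c=u$ in the maximum, and $F(\lambda)\le J/g\le k$. Let $0<\eta\le\lambda$, let $c$ be a $\lambda$-pivot of a point $x$, and put $r=d(x,c)$. Since $d(u,c)\le r+1$ and $f_\lambda$ is $\lambda$-Lipschitz,
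\[ F(\lambda-\eta)\ge\frac{\hgt(c)}g-(\lambda-\eta)(r+1)\ge f_\lambda(x)+\eta r-\lambda\ge F(\lambda)+\eta r-2\lambda. \]
Therefore $R(\lambda)\le(F(\lambda-\eta)-F(\lambda)+2\lambda)/\eta$.

Let $M=\lceil\sqrt{k/\Lambda}\,\rceil$ and $\eta=\Lambda/(M+1)$. Summing the last bound over $\lambda=\eta,2\eta,\dots,M\eta$ gives
\[ \sum_{i=1}^MR(i\eta)\le\frac{F(0)-F(M\eta)}\eta+M(M+1)\le(M+1)\Bigl(\frac k\Lambda+M\Bigr). \]
For each $1\le i\le M$, the rates $i\eta$ and $(M+1-i)\eta$ are positive and sum to $\Lambda$. Averaging Lemma~\ref{L-rates} over these $M$ choices,
\[ \hd(u,v)\le1+\frac4M\sum_{i=1}^MR(i\eta)\le\frac{4k}\Lambda+\frac{4k}{\Lambda M}+4M+5\le\frac{4k}\Lambda+8\sqrt{\frac k\Lambda}+9. \]
The lemma follows, since $4/\Lambda=8-4\sqrt3$ and $8/\sqrt\Lambda<4.2$.
\end{proof}

It remains to account for the time.

\begin{lemma}\label{L-time2}
Algorithm~\ref{A2} can be implemented so that it builds its tables in $\Ot(mn^{1/k})$ expected time and space, and then spends $\Ot(n^{1/k})$ time per pair.
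\end{lemma}
\begin{proof}
We first show that, with high probability,
\begin{equation}\label{e-size}
|\{c:\pi(x,c)\le\sigma\}|=O(2^\sigma\log^2n)\qquad\text{for all }x\in V\text{ and all integers }0\le\sigma\le g.
\end{equation}
Fix $x$, $\sigma$ and a height $i$, and count the vertices of height $i$ in this set. Suppose first that $i+\sigma+1\le J$. Condition on $S_i$ and list it by distance from $x$. By~\eqref{e-price}, the counted vertices precede every member of $S_{i+\sigma+1}$ in the list. Each listed vertex is such a member independently with probability $2^{-\sigma-1}$, so the count is $O(2^\sigma\log n)$ with high probability. If instead $i+\sigma+1>J$, then $\mathbb E|S_i|=n2^{-i}<2^{\sigma+1}$, and a Chernoff bound gives the same conclusion. A union bound and a sum over $i$ prove~\eqref{e-size}.

The labels are computed like the bunches in~\cite{TZ05}. At most $J+1$ runs of Dijkstra's algorithm give all values $d(x,S_i)$. By~\eqref{e-price}, the vertices whose label contains $c$ form the set
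\[ C(c)=\{x\in V : d(x,c)<d(x,S_{\hgt(c)+g+1})\}. \]
By the triangle inequality, if $x\in C(c)$ then every vertex on a shortest path from $x$ to $c$ is in $C(c)$. So we run Dijkstra's algorithm from $c$, accepting a tentative distance for $x$ only if it is below $d(x,S_{\hgt(c)+g+1})$. This finds $C(c)$ with exact distances and scans only edges incident to $C(c)$. Over all $c$, the time is $\Ot(\sum_x\deg(x)|L(x)|)$, which is $\Ot(m2^g)$ under~\eqref{e-size}. The prices are then read off from~\eqref{e-price}. If this time bound is exceeded or~\eqref{e-size} fails, we resample. The expected number of attempts is $O(1)$.

Sort each label by price. For any two vertices, the pairs whose prices add up to at most $g$ can then be listed in time
\[ \sum_{\sigma=0}^gO(2^\sigma\log^2n)\cdot O(2^{g-\sigma}\log^2n)=\Ot(2^g)=\Ot(n^{1/k}). \]
The algorithm does this once for each element of $\vec E$ and once for each pair in $I$.
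\end{proof}

Lemmas~\ref{L-stretch2} and~\ref{L-time2} prove Theorem~\ref{T2} and the second half of Corollary~\ref{C}.

\end{document}
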